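# A short proof of Mählmann's characterization of bounded shrub-depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mählmann characterized the hereditary graph classes of bounded shrub-depth by forbidden induced subgraphs, by MSO-stability, by first-order interpretations, and by the expressive power of MSO. We give a short, self-contained proof of the whole theorem. Its main implication previously rested on four structure theorems. We derive it from two elementary lemmas and one application of Ramsey's theorem. We also show that two paths suffice in the obstructions, which answers a question of Mählmann.

## 1. Introduction

### Definitions and statement

Graphs are finite, simple and nonempty. We write $E(x,y)\in\mathbb F_2$ for adjacency, with $E(x,x)=0$. Let $c$ be a vertex colouring and $f$ a symmetric $\mathbb F_2$-valued function on pairs of colours. The graph with adjacency
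$$E(x,y)+f(c(x),c(y))\qquad (x\ne y)$$
is a *flip* of the original graph. It is a *$k$-flip* if $c$ uses at most $k$ colours.

The half-graph $H_t$ has vertices $a_1,\dots,a_t,b_1,\dots,b_t$ and edges $a_ib_j$ for $i\le j$. A *flipped $H_t$* is a flip of it whose colour classes are its two sides. The graph $mP_t$ is the disjoint union of $m$ paths on $t$ vertices, where $(i,j)$ is the $j$th vertex of the $i$th path. A *flipped $mP_t$* is a flip of it whose colour classes are the *layers* $L_j=[m]\times\{j\}$.

The *SC-depth* $\operatorname{sc}(G)$ is defined recursively. Only $K_1$ has SC-depth $0$. A graph has SC-depth at most $d+1$ if it arises from a disjoint union of graphs of SC-depth at most $d$ by complementing the edges inside one vertex set. Bounded shrub-depth is equivalent to bounded SC-depth [11]. Like Mählmann, we use the latter as the working definition.

A class is *stable* for a logic if no formula $\varphi(\bar x,\bar y)$ of that logic admits, in members of the class, arbitrarily long sequences of tuples with $\varphi(\bar a_i,\bar a_j)\Leftrightarrow i\le j$. It is *monadically stable* if, for every $k$, the class of all its expansions by $k$ unary predicates is stable. CMSO is monadic second-order logic (MSO) with modular counting. A *one-dimensional FO-interpretation* consists of a first-order formula $\delta(x)$ defining the new vertex set and a symmetric irreflexive first-order formula $\varepsilon(x,y)$ defining the new edges.

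**Theorem 1.** *For every hereditary graph class $\mathcal C$, the following are equivalent.*

1. *$\mathcal C$ has bounded shrub-depth.*
2. *For some $t$, $\mathcal C$ contains no flipped $H_t$ and no flipped $tP_t$.*
3. *For some $t$, $\mathcal C$ contains no flipped $H_t$ and no flipped $3P_t$.*
4. *$\mathcal C$ is MSO-stable.*
5. *$\mathcal C$ is monadically MSO-stable.*
6. *$\mathcal C$ is CMSO-stable.*
7. *$\mathcal C$ is monadically CMSO-stable.*
8. *$\mathcal C$ does not one-dimensionally FO-interpret the class of all paths.*
9. *Every MSO sentence is equivalent on $\mathcal C$ to an FO sentence.*

*They are also equivalent to:*

(3′) *For some $t$, $\mathcal C$ contains no flipped $H_t$ and no flipped $2P_t$.*

### Previous work

The equivalence of (1)–(9) is due to Mählmann [14]. The implication (1)⇒(9) is an earlier theorem of Gajarský and Hliněný [8]. The central implication is (2)⇒(1), and its proof in [14] depends on:

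- the forbidden induced subgraph characterization of monadic stability [4];
- the flip-flatness theorem for monadically stable classes [5];
- the characterization of bounded shrub-depth by flip-flatness at infinite radius [6];
- through [6], the theorem that classes of unbounded shrub-depth FO-transduce all paths [15].

The proof of (1)⇒(7) in [14] uses Simon's model-theoretic reduction of instability to single variables [17]. An alternative through flip-flatness and Feferman–Vaught composition is sketched there. I know of no other proof of the theorem. Later work, such as [7, 12], imports the obstruction theorem or the flatness characterization.

### What is new

The main contribution is a direct proof of (2)⇒(1), given in Section 2. Its only external ingredient is the finite Ramsey theorem. The logical implications are also shortened: one unflipping formula serves for both (8) and (9), and (7) follows from a short induction. Condition (3′) answers a question left open in [14].

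None of the results listed under "Previous work" is used. In particular, we obtain a new proof of the path transduction theorem of [15]: apply Theorem 1 to the hereditary closure of a class, and mark induced subgraphs with a colour.

Several ideas are borrowed, and all of them are proved here in the form we need. Applying Ramsey's theorem to quadruples that index two short connections follows Galvin, Rival and Sands [10]. The growing parameter set follows the Flipper game [9]. Lemma 3 is a variant of the metric conversion lemma of Bonnet et al. [1]. Lemma 2, the use of twins and near-twins in Section 3, and the pair of graphs compared there by Hanf's theorem are adapted from [14].

### Standard tools

Besides Ramsey's theorem, the sunflower lemma and Craig's interpolation theorem, we use the following classical facts. Signatures are finite and relational. The *$q$-type* of a structure with a distinguished tuple is the set of formulas of quantifier rank at most $q$ that it satisfies. For CMSO we also bound the moduli by $q$. For a fixed signature and tuple length there are finitely many $q$-types.

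- **Orders** [13, Ch. 3]. Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game on any two finite linear orders of size at least $2^q$.
- **Hanf's theorem** [13, Ch. 4]. If a bijection between two finite structures preserves the isomorphism types of pointed balls of radius $3^q$, then the structures have the same FO $q$-type.
- **Composition** [3, 16]. The CMSO $q$-type of a disjoint union of two finite structures with distinguished tuples is determined by their $q$-types. The MSO $q$-type of an arbitrary disjoint union, finite or infinite, is determined by the number of summands of each MSO $q$-type, counted up to a finite threshold depending only on $q$ and the signature.

## 2. The obstruction theorem: (2)⇒(1)

Fix $t\ge2$. We show that the SC-depth of a graph with no induced flipped $H_t$ and no induced flipped $tP_t$ is bounded in terms of $t$.

We first record how flips affect depth. If $G'$ is a $k$-flip of $G$ and $\emptyset\ne X\subseteq V(G)$, then some component $C$ of $G'$ meeting $X$ satisfies
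$$\operatorname{sc}(G[X\cap C])\ \ge\ \operatorname{sc}(G[X])-3k^2. \tag{A}$$
Indeed, a $k$-flip can be performed by at most $k^2$ set complementations: complement suitable unions of two colour classes, then correct the single classes. So it changes SC-depth by at most $k^2$. As $G'[X]$ is the disjoint union of the graphs $G'[X\cap C]$, we get $\operatorname{sc}(G[X])\le 2k^2+1+\max_C\operatorname{sc}(G[X\cap C])$.

**Lemma 2.** *Let $G$ have no induced flipped $tP_t$, and let $G'$ be a $k$-flip of $G$. Then no component of $G'$ contains $tk^t$ vertices at pairwise distance at least $2t$.*

*Proof.* Suppose there are such vertices. From each, take the first $t$ vertices of a shortest path to another one. These paths are induced in $G'$. They are pairwise disjoint and nonadjacent, since $2(t-1)+1<2t$. Some $t$ of them have the same sequence of colours, and these induce a flipped $tP_t$ in $G$. ∎

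### Links

For $S\subseteq V(G)$, write $x\equiv_S x'$ if $x$ and $x'$ both lie outside $S$ and have the same neighbours in $S$. Call a pair $xy$ an *$S$-link* if there are *witnesses* $x'\equiv_S x$ and $y'\equiv_S y$ with
$$E(x,y)\ \ne\ E(x,y')=E(y',x')=E(x',y).$$
The four vertices need not be distinct. Being a link is symmetric in $x$ and $y$, and the ends and witnesses of an $S$-link lie outside $S$. If $S\subseteq S'$, every $S'$-link is an $S$-link.

Say that a flip of an induced subgraph of $G$ *respects $S$* if it gives $\equiv_S$-equivalent vertices the same colour. Such a flip adds the same value to the four adjacencies above. Hence, if the four vertices are present, either $x,y$ or $x,y',x',y$ is a walk in the flipped graph, where we allow a walk to stay in place. So **a flip respecting $S$ cannot disconnect the ends of an $S$-link.**

Conversely, a single flip removes all edges that are not links.

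**Lemma 3.** *For every graph $G$ and $S\subseteq V(G)$, there is a $k$-flip of $G$ all of whose edges are $S$-links of $G$, where $k$ depends only on $|S|$.*

*Proof.* Let $T$ consist of $S$ and one vertex from each $\equiv_S$-class, so $|T|\le |S|+2^{|S|}$. Give each vertex of $S$ its own colour, and colour every other vertex by its neighbourhood in $T$. Call this colouring $c$.

We claim that if $c(x)=c(x')$, $c(y)=c(y')$, $E(x,y)=1$ and $E(x',y')=0$, then $xy$ or $x'y'$ is an $S$-link.

None of the four vertices lies in $S$, since adjacency to a vertex of $S$ is determined by colours. Thus $x\equiv_S x'$ and $y\equiv_S y'$. If $E(x,y')=E(x',y)=0$, then $xy$ is a link. If both values are $1$, then $x'y'$ is a link.

Otherwise, by the symmetry between $x$ and $y$, assume $E(x,y')=1$ and $E(x',y)=0$. Take $z\in T$ with $z\equiv_S y$. Since $c(x)=c(x')$, we have $E(x,z)=E(x',z)$. If this value is $0$, then $xy$ is a link with witnesses $x',z$. If it is $1$, then $x'y'$ is a link with witnesses $x,z$. This proves the claim.

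So all non-links with a given pair of colours have the same value of $E$. Let $f$ take that value on this pair of colours, or $0$ if there is no such non-link. In the resulting flip, every non-link is a non-edge. ∎

Put $w=12t$. An *$S$-connector for $u,v$* is a $w$-tuple $W$ of vertices outside $S$, with repetitions allowed, such that $W$ contains $u$ and $v$, and these two vertices are connected in every flip of $G[W]$ that respects $S$.

If $u,v\notin S$ are joined by a chain of at most $4t-2$ $S$-links, then they have an $S$-connector. Take the vertices of the chain and two witnesses for each link, and pad with repetitions.

### The main argument

**Proposition 4.** *There is $d=d(t)$ such that every graph with no induced flipped $H_t$ and no induced flipped $tP_t$ has SC-depth at most $d$.*

*Proof.* Put $N=2t^2w^t$. By Ramsey's theorem, choose $n$ such that every colouring of the $4$-subsets of $[n]$ with $2^{w^2}$ colours has a homogeneous set of size $N+2$. Note that $n$ depends only on $t$. Suppose that $G$ has neither obstruction and that $\operatorname{sc}(G)$ is sufficiently large in terms of $t$.

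**Step 1: collect connectors.** Start with $S_1=\emptyset$ and $X_0=V(G)$. For $j=1,\dots,n$ do the following.

- Let $G_j$ be the $k_j$-flip of $G$ given by Lemma 3 for $S_j$.
- By (A), choose a component $C_j$ of $G_j$ such that $X_j=X_{j-1}\cap C_j$ is nonempty and $\operatorname{sc}(G[X_j])\ge \operatorname{sc}(G[X_{j-1}])-3k_j^2$.
- Choose a maximal set $Z_j\subseteq C_j$ of vertices at pairwise distance at least $2t$ in $G_j$. By Lemma 2, $|Z_j|<tk_j^t$.
- For every $i<j$, $u\in Z_i$ and $v\in Z_j$, choose an $S_i$-connector for $u,v$ if one exists. Add the vertices of these connectors to $S_j$ to obtain $S_{j+1}$.

By induction on $j$, the numbers $|S_j|$, $k_j$ and $|Z_j|$ are bounded in terms of $t$ and $j$. The total loss of depth is therefore bounded in terms of $t$. So $\operatorname{sc}(G[X_n])\ge1$, and $|X_n|\ge2$. The vertices of $S_j$ are isolated in $G_j$, so the component $C_j\supseteq X_n$ avoids $S_j$.

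Fix $v^*\in X_n$. By maximality of $Z_j$, some $z_j\in Z_j$ is at distance at most $2t-1$ from $v^*$ in $G_j$. For $i<j$, the edges of both $G_i$ and $G_j$ are $S_i$-links. So $z_i$ and $z_j$ are joined through $v^*$ by a chain of at most $4t-2$ $S_i$-links. Hence round $j$ chose an $S_i$-connector $W_{ij}$ for $z_i,z_j$, and
$$W_{ij}\subseteq S_{j+1}\setminus S_i .$$

**Step 2: apply Ramsey's theorem.** Colour each quadruple $i<j<i'<j'$ by the $w\times w$ adjacency matrix between the tuples $W_{ij}$ and $W_{i'j'}$. Let $i_0<\dots<i_{N+1}$ be homogeneous, with matrix $M$. For $0\le\alpha\le N$, put $U_\alpha=W_{i_\alpha i_{\alpha+1}}$. Whenever $\beta\ge\alpha+2$, we have
$$U_\alpha\subseteq S_{i_\beta},\qquad U_\alpha\cap U_\beta=\emptyset,\qquad E(U_\alpha[p],U_\beta[q])=M(p,q)\quad\text{for all }p,q\in[w]. \tag{B}$$

**Step 3: an asymmetric $M$ gives a half-graph.** Suppose $M(p,q)=1$ and $M(q,p)=0$. For $r\in[t]$, put $a_r=U_{4r}[p]$ and $b_r=U_{4r+2}[q]$. By (B), these vertices are distinct, each of the two sides is a clique or an independent set, and $a_rb_s$ is an edge exactly when $r\le s$. They induce a flipped $H_t$, a contradiction.

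**Step 4: a symmetric $M$ gives a long path.** Let $U=U_2\cup\dots\cup U_N$. Colour each vertex of $U$ by its adjacency vector to the tuple $U_0$. By (B), the colour of $U_\alpha[p]$ is the $p$th column of $M$, so there are at most $w$ colours.

As $M$ is symmetric, equal columns correspond to equal rows. Therefore
$$f(\text{column }p,\ \text{column }q)=M(p,q)$$
is well defined and symmetric. Let $G'$ be the resulting $w$-flip of $G[U]$. For $2\le\alpha,\beta\le N$, it has two properties.

- If $|\alpha-\beta|\ge2$, then $U_\alpha$ and $U_\beta$ are disjoint and have no edges between them in $G'$, by (B). Since $z_{i_\alpha}\in U_\alpha$, it follows that $\operatorname{dist}_{G'}(z_{i_\alpha},z_{i_\beta})\ge|\alpha-\beta|$ for such $\alpha,\beta$.
- The flip respects $S_{i_\alpha}$, because $U_0\subseteq S_{i_\alpha}$. Since $U_\alpha$ is an $S_{i_\alpha}$-connector, $z_{i_\alpha}$ and $z_{i_{\alpha+1}}$ are connected in $G'$.

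Thus the $tw^t$ vertices $z_{i_\alpha}$ with $\alpha=2t,4t,\dots,N$ lie in one component of $G'$, at pairwise distance at least $2t$. This contradicts Lemma 2 for $G[U]$. ∎

## 3. Logic on the obstructions: (8)⇒(2) and (9)⇒(2)

**Proposition 5.** *If a hereditary class $\mathcal C$ fails (2), then it fails (8) and (9).*

*Proof.* By heredity, $\mathcal C$ contains a flipped $H_t$ for every $t$, or a flipped $mP_t$ for all $m$ and $t$.

Let $\Delta(x,y)$ be the number of vertices $z\notin\{x,y\}$ with $E(x,z)\ne E(y,z)$. Comparisons of $\Delta(x,y)$ with a constant are first-order.

Let $\eta$ be the MSO sentence "there is a proper $2$-colouring in which every component has a vertex of degree one of each colour". A disjoint union of paths satisfies $\eta$ exactly when all its components have even order. In each case below, the translation of $\eta$ through an interpretation will violate (9).

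**Case 1: half-graphs.** One of the eight ways of flipping $H_t$ occurs in $\mathcal C$ for infinitely many $t$, and hence for all $t$. Conditions (8) and (9) are unchanged if we complement all graphs in $\mathcal C$. So we may assume that the $b$-side is independent. If the pairs between the two sides are flipped, pass to $a'_i=a_{t+1-i}$ and $b'_j=b_{t-j}$ for $i,j<t$. So we may also assume that $a_ib_j$ is an edge exactly when $i\le j$.

Let $Q_n\in\mathcal C$ be induced by the blocks $\{a_{2i-1},b_{2i-1},b_{2i}\}$ for $i\in[n]$. In $Q_n$,
$$\Delta(b_{2i-1},b_{2i})=0,\qquad \Delta(a_{2i-1},a_{2j-1})=2|i-j|,\qquad \Delta(a_{2i-1},b_j)\ge1 .$$
The last inequality holds because $a_{2i-1}$ has at least two neighbours on the independent $b$-side. Hence the domain formula "$\Delta(x,y)>0$ for all $y\ne x$" and the edge formula "$\Delta(x,y)=2$" interpret $P_n$ in $Q_n$, for every $n\ge1$. So (8) fails.

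The translation of $\eta$ holds in $Q_n$ exactly when $n$ is even. But $Q_n$ and $Q_{n+1}$ have the same FO $q$-type for $n\ge2^q$: Duplicator follows her strategy on the linear orders of blocks and copies the position within the block. So (9) fails.

**Case 2: paths.** Let $G$ be an induced subgraph of a flipped $mP_n$ that keeps at least $11$ vertices of each layer. Let $G^\circ$ be the subgraph of the unflipped $mP_n$ induced by the same vertices. We give one FO formula that defines $G^\circ$ in every such $G$.

Let $f$ be the flip function on layers, and let $x\in L_i$ and $y\in L_j$. If $f(i,\cdot)=f(j,\cdot)$, only the $G^\circ$-neighbours of $x$ and $y$ can count towards $\Delta(x,y)$, and there are at most four of them. If $f(i,l)\ne f(j,l)$, at least $11-6=5$ vertices of $L_l$ count. Thus
$$\Delta(x,y)\le4\iff f(i,\cdot)=f(j,\cdot).$$
For $x\ne y$, consider the set
$$D(x,y)=\{z\ne x:\ \Delta(y,z)\le4\ \text{ and }\ E(x,z)=E(x,y)\}.$$
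When $\Delta(y,z)\le4$, the pairs $xy$ and $xz$ were flipped alike. So if $xy$ is an edge of $G^\circ$, then $D(x,y)$ consists of $G^\circ$-neighbours of $x$ and has at most two elements. Otherwise it contains at least $11-3=8$ vertices of the layer of $y$. The required formula is
$$\varepsilon(x,y):\qquad x\ne y\ \wedge\ |D(x,y)|\le2\ \wedge\ |D(y,x)|\le2 .$$

*Failure of (8).* In a flipped $21P_n$ from $\mathcal C$, keep the first path, the odd-layer vertices of ten other paths, and the even-layer vertices of the remaining ten. Then $G^\circ$ is $P_n$ together with isolated vertices. Use the edge formula $\varepsilon$ and the domain formula "$x$ has an $\varepsilon$-neighbour or is the only vertex". This interprets $P_n$ in $G$ for $n\ge2$, and $P_1$ in $K_1\in\mathcal C$.

*Failure of (9).* Given $q$, put $r=3^q$ and $n=2r+2$, and take a flipped $12P_n$ in $\mathcal C$. For $i=1,2$, obtain $G_i\in\mathcal C$ by deleting $(1,1)$ and $(i,n)$. All components of $G_1^\circ$ have even order, while $G_2^\circ$ has two of odd order. So the translation of $\eta$ through $\varepsilon$, which does not depend on $q$, distinguishes $G_1$ from $G_2$.

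Expand $G_1^\circ$ and $G_2^\circ$ by one unary predicate per layer. Consider the bijection between them that exchanges paths $1$ and $2$ in the layers $j>r+1$ and fixes all other vertices. A ball of radius $r$ centred in a layer $j\le r+1$ misses layer $n$, and one centred in a layer $j>r+1$ misses layer $1$. So the bijection preserves the isomorphism types of these balls. By Hanf's theorem, the expansions have the same FO $q$-type.

The graphs $G_1$ and $G_2$ are defined in these expansions by the same quantifier-free formula, so they too have the same FO $q$-type. As $q$ was arbitrary, (9) fails. ∎

## 4. Consequences of bounded depth

For $d\ge1$, a *$d$-forest* is a set with finitely many unary predicates and nested equivalence relations $\sim_1\supseteq\dots\supseteq\sim_d$, where $\sim_d$ is equality. It is the disjoint union of its $\sim_1$-classes. We write $\sim_0$ for the total relation.

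Unfolding the definition of SC-depth shows that if $\operatorname{sc}(G)\le d$, then $V(G)$ carries a $d$-forest with predicates $A_0,\dots,A_{d-1}$ such that
$$E(x,y)=\sum_{l<d}\,[\,x\sim_l y\ \text{ and }\ x,y\in A_l\,]\pmod 2\qquad(x\ne y). \tag{C}$$
Here the $\sim_l$-classes are the pieces at level $l$ of the recursion, and $A_l$ is the union of the sets complemented in them. In particular, $E$ has a fixed quantifier-free definition in the forest.

### Stability

**Proposition 6.** *(1) implies (7).*

*Proof.* By (C), it suffices to prove the following statement for all $d,k,s,q$.

> Every sufficiently long sequence of $s$-tuples $\bar a_1,\bar a_2,\dots$ in a finite $d$-forest with $k$ predicates has indices $i<j$ such that $\bar a_i\bar a_j$ and $\bar a_j\bar a_i$ have the same CMSO $q$-type. The required length depends only on $d,k,s,q$.

We use induction on $d$. Each tuple meets a set of at most $s$ classes of $\sim_1$. By the sunflower lemma, pass to a long subsequence in which any two of these sets have the same intersection. Let $F_0$ be the union of the classes in that intersection, and let $F_i$ be the union of the other classes met by $\bar a_i$. The substructures $F_0,F_1,\dots$ are pairwise disjoint, and may be empty.

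By pigeonhole, we may assume that the same coordinates of every tuple lie in $F_0$. Write $\bar a_i=\bar b_i\bar c_i$ with $\bar b_i$ in $F_0$ and $\bar c_i$ in $F_i$. We may also assume that all $(F_i,\bar c_i)$ have the same $q$-type.

There are $i<j$ such that $\bar b_i\bar b_j$ and $\bar b_j\bar b_i$ have the same $q$-type in $F_0$. For $d=1$, we have $|F_0|\le s$, so two of the tuples $\bar b_i$ are equal. For $d>1$, replace $\sim_1$ on $F_0$ by at most $s$ unary predicates naming its classes, and apply induction.

Now apply composition to the disjoint union of $F_0$, $F_i$, $F_j$ and the rest of the forest. It shows that $\bar a_i\bar a_j$ and $\bar a_j\bar a_i$ have the same $q$-type. ∎

### Expressive power

The next statement is the theorem of Gajarský and Hliněný [8], which [14] quotes. We include a proof for completeness. I owe the idea of using interpolation to Chen and Flum's work on shrub-depth (cf. [2]).

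**Proposition 7.** *(1) implies (9).*

*Proof.* We first show, by induction on $d$, that every MSO sentence is equivalent to an FO sentence on all $d$-forests, finite or infinite. Each $\sim_1$-class is a single point if $d=1$, and is a $(d-1)$-forest after forgetting $\sim_1$ otherwise. So "the $\sim_1$-class of $x$ has MSO $q$-type $\tau$" is first-order. FO can count such classes up to any fixed threshold. By composition, these counts determine the MSO $q$-type of the forest.

Let $\theta(\bar R)$ be the FO sentence saying that $E$ is irreflexive and that the relations $\bar R$ form a $d$-forest satisfying (C). Given an MSO sentence $\varphi$ about $E$, we obtain an FO sentence $\psi(\bar R)$ that is equivalent to $\varphi$ in all models of $\theta(\bar R)$. Since $\varphi$ does not mention $\bar R$, for a fresh copy $\bar R'$ of these symbols we have
$$\theta(\bar R)\wedge\psi(\bar R)\ \models\ \theta(\bar R')\to\psi(\bar R').$$
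Let $\chi$ be a Craig interpolant, which is an FO sentence about $E$ alone. On a graph of SC-depth at most $d$, interpret both $\bar R$ and $\bar R'$ by a forest satisfying (C). This gives $\varphi\Rightarrow\chi\Rightarrow\varphi$. ∎

### Two paths suffice

**Proposition 8.** *If a flipped $2P_t$ has SC-depth at most $d$, where $d\ge1$, then $t\le K^d$ for $K=12\cdot2^{d+1}+1$.*

*Proof.* A vertex *splits* a layer if it lies outside the layer and is adjacent to exactly one of its two vertices. The vertices splitting $L_i$ are exactly those of $L_{i-1}$ and $L_{i+1}$, so there are at most four.

Fix a forest satisfying (C), and let $l<d$. We claim that every interval $I$ of layers covered by at most two $\sim_l$-classes has a subinterval of at least $|I|/K$ layers covered by at most two $\sim_{l+1}$-classes. Applying this $d$ times gives at least $t/K^d$ layers on at most two vertices, which proves the proposition.

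Call the $\sim_{l+1}$-classes *cells*. Colour the vertices of $I$ by their $\sim_l$-class and their membership in $A_0,\dots,A_{d-1}$. There are at most $2^{d+1}$ colours. By (C), adjacency between vertices of $I$ in different cells depends only on their colours.

Call $x\in L_i$ an *exit* if $L_i$ and $L_{i+1}$ belong to $I$ and the cell of $x$ misses $L_{i+1}$. Such an $x$ splits $L_{i+1}$. Hence so does every vertex of its colour whose cell misses $L_{i+1}$, and there are at most four such vertices. In particular, the cell of any exit contains at most four vertices of that exit's colour.

There are therefore at most $12$ exits with the colour of $x$: at most four in cells missing $L_{i+1}$, and at most four in each of the at most two cells meeting $L_{i+1}$.

Cut $I$ after each layer containing an exit. This gives at most $K$ subintervals. Within a subinterval, a cell that meets one layer also meets the next, and hence meets the last. So each subinterval is covered by at most two cells, and the longest one proves the claim. ∎

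## 5. Proof of Theorem 1

Conditions (2), (3) and (3′) persist when $t$ is increased, so we may assume $t\ge3$ in them.

Proposition 4 gives (2)⇒(1), and Proposition 6 gives (1)⇒(7). The implications (7)⇒(5)⇒(4) and (7)⇒(6)⇒(4) hold by definition.

For (4)⇒(8), let $\varphi(x_1x_2,y_1y_2)$ be the MSO formula "every connected set containing $x_2$ and $y_1$ contains $x_1$". On a path $p_1\dots p_n$, the formula $\varphi(p_ip_1,p_jp_1)$ holds exactly when $i\le j$. If $\mathcal C$ interprets all paths, the translation of $\varphi$ shows that $\mathcal C$ is not MSO-stable.

Proposition 5 gives (8)⇒(2). So (1), (2) and (4)–(8) are equivalent. Propositions 7 and 5 give (1)⇒(9)⇒(2).

Finally, (1) excludes large flipped half-graphs because it implies (2), and it excludes large flipped $2P_t$ by Proposition 8. So (1)⇒(3′), and (3′)⇒(3)⇒(2) by heredity. ∎
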